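\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{D_{KL}}
\newcommand{\Eve}{\mathrm{Eve}}
\newcommand{\Sim}{\mathrm{Sim}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Decoys, Information Theory, and\\ Random Oracles in Secure Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a random oracle helps two semi-honest parties evaluate a
function of their private inputs. Mahmoody, Maji and Prabhakaran showed that
it makes no new deterministic function securely computable, and left the case
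of randomized functions open. We settle that case. For input domains of
polynomial size, every secure protocol in the random oracle model can be turned
into a statistically secure protocol that uses no oracle and has the same number
of rounds. For a finite function and a constant number of rounds, the new
protocol can be made perfectly secure. So black-box use of one-way functions
neither enables a new function nor saves a round.

The proof uses an eavesdropper who plants decoy copies of one party in the
oracle while she learns the likely queries of the other. Two bounds on mutual
information show that her notes keep the parties nearly independent, and that
the party who has just spoken could have written them alone.
\end{abstract}

\section{Introduction}

Alice and Bob each have a secret bid. They want to award an item by a lottery
whose odds depend on both bids, and neither should learn more than the winner's
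name. Some lotteries can be run by conversation alone, and others cannot.
Now give Alice and Bob an ideal hash function. They can commit to values, open
them a bit at a time, and hide puzzles for each other to find. It is natural to
hope that more lotteries come within reach.

The model is as follows.

\begin{definition}[Oracle Protocol]\label{def:protocol}
Alice and Bob have inputs $x\in\mathcal X$ and $y\in\mathcal Y$ and independent
private random tapes. They can query a uniformly random function
$F:Z\to\{0,1\}$. There are $r$ rounds, in which they alternate as
\emph{speaker} and \emph{listener}. In each round the speaker makes adaptive
queries and sends a message. After round $r$ the last listener may make more
queries. Then Alice outputs $U$ and Bob outputs $V$. The \emph{transcript}
$\tau$ is the list of messages.

Each party makes at most $\ell$ queries in total, and computation is free. All
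sets are finite, and the tapes may have any distribution. A protocol that makes
no queries is \emph{plain}.\footnote{An oracle with longer answers is read bit
by bit. We assume without loss of generality that, whatever answers and messages
a party receives, its program is defined, respects the bound $\ell$, and never
repeats a query.}
\end{definition}

A protocol is secure if a party who follows it, and then makes polynomially
many further queries, learns only what its own input and output imply. There
are two basic questions.
\begin{enumerate}
\item Is there a function that has a secure oracle protocol but no secure plain
protocol?
\item When both exist, can the oracle protocol have fewer rounds?
\end{enumerate}

Impagliazzo and Rudich \cite{IR} showed that a random oracle does not give key
agreement, and hence does not give oblivious transfer. Haitner, Omri and
Zarosim \cite{HOZ} showed how to remove the oracle from any protocol
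\emph{without inputs}. Mahmoody, Maji and Prabhakaran \cite{MMP} answered the
first question negatively for \emph{deterministic} functions on small domains.
They attack every function that fails the combinatorial criterion of
Kushilevitz \cite{Kus} and Beaver \cite{Bea}. This does not remove the oracle
from a given protocol, and the criterion does not cover randomized functions.
To our knowledge the randomized case has remained open since their work.

The usual tool is an eavesdropper who reads the oracle wherever the parties are
likely to have queried it. One would like the parties to invent her findings and
send them as messages. With inputs, it is unclear who should send them.

\begin{example}[A table that nobody can send]\label{ex:table}
Let $g$ be a random function with long outputs. Alice announces $g(s,x)$ and Bob
announces $g(s',y)$, where $x,y$ are their input bits and $s,s'$ are secret
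random seeds from a set $S$ of moderate size. Suppose the eavesdropper later
needs to read $g$ on $S\times\{0,1\}$. That table reveals both $x$ and $y$, so
neither party can produce it alone.
\end{example}

We give a negative answer to both questions, for all functions whose input
domains have polynomial size. The function may be randomized, and the parties
may receive different outputs of any length. Our main result,
Theorem~\ref{thm:main}, does not mention security. It says that every oracle
protocol has a plain counterpart with the same number of rounds and nearly the
same outputs, whose transcript an eavesdropper of the original protocol can
imitate with polynomially many queries. As usual in this model, we make no claim
about the running time of the counterpart.

\paragraph{High Level Proof}
We let the eavesdropper falsify her notes. Suppose Alice has just spoken. The
eavesdropper samples many decoy versions of Bob from her current beliefs and
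writes their oracle answers over the true ones. Only then does she read the
points that Alice is likely to have queried. In Example~\ref{ex:table}, the table
now has many preimages of Bob's announcement, with both values of $y$. The real
Bob is hidden among the decoys, so the notes say almost nothing about $y$, and
Alice can generate them herself.

For the next round we also need the parties to be independent given the notes.
To achieve this, the eavesdropper unmasks some decoys one at a time. By
symmetry, the next decoy says as much about Alice as the real Bob would. The
notes can gain only $\ell$ bits about Alice after her message. So at some early
stage the real Bob would say almost nothing about her, and we stop there.

Finally, the falsification does no harm. Bob's likely queries were read when he
last spoke. Hence each remaining point is unlikely to belong to a decoy, and the
parties almost never query a falsified point.

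\subsection{Related Work}

Learning the likely queries is the method of \cite{IR}, sharpened by Barak and
Mahmoody \cite{BM}. It underlies \cite{HOZ,MMP}, the extension of \cite{MMP} to
public-key encryption \cite{MMPb}, and the limits on fair coin tossing proved by
Maji and Wang \cite{MW}. In the plain model, Basu, Khorasgani, Maji and Nguyen
\cite{BKMN} describe geometrically which randomized functions have perfectly
secure $r$-round protocols, and show that this is decidable. Our main theorem
needs no such description. We use their idea of shrinking messages by
Carath\'eodory's theorem in Appendix~\ref{app:perfect}.

Both of our information bounds have known relatives. Revealing a few variables
to decorrelate the rest is the pinning argument of Montanari \cite{Mon} and
Raghavendra and Tan \cite{RT}. We run it as Kong and Schoenebeck \cite{KS} run
their analysis of Bayesian agreement: the information in a public record is a
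bounded potential, and each announcement raises it by a conditional mutual
information. Li, Li, Li and Liu \cite{LLLL} use copies of a party to make
conditional mutual information small in attacks on quantum encryption. Hiding
one user among random look-alikes is the idea behind privacy amplification by
shuffling \cite{BBGN,FMT}. The new step is to plant the look-alikes in the
oracle, for the two parties in turn.

\section{Preliminaries}

\subsection{Secure Computation}

A \emph{randomized function} $f$ assigns to each $(x,y)$ a distribution $f(x,y)$
on pairs of outputs. A party's \emph{view} consists of its input, its tape, its
oracle answers and the transcript. We write $\Delta$ for total variation
distance.

\begin{definition}[Semi-honest Security]\label{def:secure}
A protocol computes $f$ with \emph{error at most $\sigma$ against $N$ queries}
if the following holds, together with its mirror image for Bob. For every
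algorithm $\mathcal A$ that makes at most $N$ queries, there is a randomized map
$\Sim$ such that for all $x,y$,
\[
\Delta\Big(\big(\mathcal A^F(\text{Alice's view}),U,V\big),\
\big(\Sim(x,u),u,v\big)\Big)\le\sigma,\qquad\text{where }(u,v)\sim f(x,y).
\]
For a plain protocol $N$ is irrelevant and we omit it. Error $0$ is called
\emph{perfect security}.
\end{definition}

\begin{observation}\label{obs:tape}
In a plain protocol, it suffices to satisfy Definition~\ref{def:secure} for the
algorithm $\mathcal A$ that outputs the transcript.
\end{observation}

\begin{proof}
The pairs of tapes that lead from $(x,y)$ to given values $(\tau,u,v)$ form a
product set, whose first factor depends only on $(x,\tau,u)$. So the conditional
law of Alice's tape depends only on $(x,\tau,u)$, and a simulator can sample it
with no further error. The same holds for Bob.
\end{proof}

\subsection{Information Theory Background}

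Logarithms are natural. We write $\KL$ for relative entropy and $I(S;R|T)$ for
conditional mutual information. We need the following standard properties.

\begin{fact}[see, e.g., \cite{PW}]\label{fact:info}\leavevmode
\begin{description}
\item[Chain rule:] $I(S;R,T)=I(S;R)+I(S;T|R)$.
\item[Data processing:] applying a randomized map to $R$ does not increase
$I(S;R)$. Applying the same randomized map to two laws does not increase
$\Delta$.
\item[Reference law:] $I(S;R)\le\E_S\,\KL(P_{R|S}\|\nu)$ for every law $\nu$,
with equality for $\nu=P_R$.
\item[Chi-square bound:] $\KL(q\|p)\le\sum_i(q_i-p_i)^2/p_i$.
\item[Pinsker:] replacing the conditional law of $(S,T)$ given $R$ by the product
of its marginals moves the law of $(R,S,T)$ by at most $\sqrt{I(S;T|R)/2}$ in
$\Delta$.
\end{description}
\end{fact}

\section{Information-theoretic Removal of the Oracle}

This section proves our main result.

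\begin{theorem}[Oracle Protocol $\Rightarrow$ Plain Protocol]\label{thm:main}
Let $\Pi$ be an $r$-round oracle protocol with query bound $\ell\ge1$ and
$|\mathcal X|,|\mathcal Y|\le n$, and let $0<\epsilon<1$. There are an $r$-round
plain protocol $\Pi'$ and a randomized algorithm $\Eve$ that makes at most
\[
N=O\big(r^6\ell^2(\ell+n)\,n^8/\epsilon^4\big)
\]
queries, such that for every pair of inputs,
\[
\Delta\Big(\big(\Eve^F(\tau),U,V\big),\ \big(\tau',U',V'\big)\Big)\le\epsilon .
\]
Here $\tau,U,V$ are the transcript and outputs of $\Pi$, and $\tau',U',V'$ are
those of $\Pi'$.
\end{theorem}

Throughout the section we fix
\[
\gamma=\frac{\epsilon}{3n^2},\quad
K=\Big\lceil\frac{9r^4(\ell+n)}{\gamma^2}\Big\rceil,\quad
\eta=\sqrt{\frac{\ell+n}{K}},\quad
\delta=\frac{\gamma}{5rK\ell},\quad
N=\Big\lceil\frac{r\ell}{\delta\gamma}\Big\rceil .
\]
Then $3r^2\eta\le\gamma$, and $N$ has the stated order.

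\subsection{The Decoy Round}

A party's \emph{state} consists of its input, its tape, and its list of queries
and answers. The state \emph{holds} a point $z\in Z$ if $z$ is on that list.

Each round will produce a \emph{record}. It contains the message of the round,
some \emph{published} pairs of a point and a bit, and some decoy states. A
\emph{history} $h$ is a sequence of records, and its \emph{table} consists of all
the pairs published in it. A distribution of states is \emph{light} for $h$ if
each point outside the table is held with probability at most $\delta$.

We describe a round in which Alice speaks. Bob's rounds are symmetric.

\begin{definition}[Decoy Round]\label{def:round}
Fix a history $h$ and distributions $\alpha,\beta$ of Alice's and Bob's states.
\begin{enumerate}
\item Independently draw $A\sim\alpha$, states $B_0,B_1,\dots,B_{2K}\sim\beta$,
and a uniform function $G:Z\to\{0,1\}$. Bob's state is $B_0$. The other $B_i$ are
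the \emph{decoys}.
\item Alice runs her round of $\Pi$ from state $A$ and the messages in $h$. A
query in the table receives the table entry, and any other query receives a
fresh fair coin. Let $A'$ be her new state and $M$ her message.
\item For $z$ outside the table, define $\widetilde F(z)$ as follows. If any of
$B_0,\dots,B_{2K}$ hold $z$, take the least of their answers. Otherwise, if $A'$
holds $z$, take Alice's answer. Otherwise take $G(z)$.
\item Start the record with $M$. A \emph{sweep} repeats the following for as long
as possible: take the first unpublished point $z$ with
\[
\Pr[A'\text{ holds }z\mid\text{the record so far}]>\delta,
\]
and publish $(z,\widetilde F(z))$. Let $R_0$ be the record after one sweep. For
$j=1,\dots,K$, obtain $R_j$ from $R_{j-1}$ by appending $B_j$ and sweeping again.
\item Let $k$ be the first index in $\{0,\dots,K-1\}$ that minimizes
$I(A';B_0|R_k)$. The record of the round is $R=R_k$, and the new states are $A'$
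and $B_0$.
\end{enumerate}
\end{definition}

The probabilities in step 4 refer to this same experiment, and are defined by
induction on the length of the record. So the next action is a fixed function of
the record so far. On a record of probability zero, the action is to halt. The
index $k$ is a number that depends only on $(h,\alpha,\beta)$. A state may
disagree with a published value. This causes no difficulty, because no party
repeats a query.

Since $\widetilde F$ is symmetric in $B_0,\dots,B_{2K}$, we have the following.

\begin{observation}\label{obs:sym}
The record $R_j$ is a function of $A'$, $G$, the sequence $B_1,\dots,B_j$, and
the unordered multiset $\{B_0,B_{j+1},\dots,B_{2K}\}$.
\end{observation}

\begin{lemma}[Sweeps]\label{lem:sweep}
Given any value of $R$, the law of $A'$ is light for $(h,R)$. The expected number
of points published in $R$ is at most $\ell/\delta$.
\end{lemma}

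\begin{proof}
The first claim is the stopping condition of the last sweep. The decision to
publish $z$ is made from the record so far, so
\[
\Pr[z\text{ is published in }R\text{ and }A'\text{ holds }z]
\ge\delta\Pr[z\text{ is published in }R].
\]
Summed over $z$, the left side is at most $\ell$.
\end{proof}

\subsection{What the Record Reveals}

The next two lemmas hold for all $h,\alpha,\beta$. Their bounds do not involve
$\delta$. This is what allows us to choose $\delta$ much smaller than $1/K$.

\begin{lemma}[The Parties Stay Independent]\label{lem:indep}
$I(A';B_0|R)\le\ell/K$.
\end{lemma}

\begin{proof}
Let $j<K$. By Observation~\ref{obs:sym}, exchanging $B_0$ and $B_{j+1}$ does not
change $(A',R_j)$. It also preserves the law of the experiment. Since $R_{j+1}$
contains $R_j$ and $B_{j+1}$,
\begin{align*}
I(A';B_0|R_j)&=I(A';B_{j+1}|R_j)\tag{Symmetry}\\
&\le I(A';R_{j+1})-I(A';R_j).\tag{Chain rule}
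\end{align*}
Write $\mathbf B=(B_0,\dots,B_{2K})$. Summing over $j$ gives
\begin{align*}
\sum_{j<K}I(A';B_0|R_j)&\le I(A';R_K)-I(A';R_0)\\
&\le I(A';R_K|M)\tag{$R_0$ contains $M$}\\
&\le I(A';R_K|M,\mathbf B).\tag{$\mathbf B$ is independent of $(A',M)$}
\end{align*}
Fix $M$ and $\mathbf B$. Then $R_K$ is determined by the successive values
published at points that no $B_i$ holds. Let $\nu$ be the law of the record when
all these values are fair coins. If we also condition on $A'$, then at most
$\ell$ of the values are fixed, and the others are fair coins supplied by $G$.
So each record has conditional probability at most $2^\ell$ times its probability
under $\nu$. Using $\nu$ as the reference law, we get
$I(A';R_K|M,\mathbf B)\le\ell\log2\le\ell$. The smallest of the $K$ terms in the
sum is therefore at most $\ell/K$.
\end{proof}

\begin{lemma}[The Listener's Input Stays Hidden]\label{lem:hide}
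Let $X$ and $Y$ be the inputs in $A'$ and $B_0$. Then $I(Y;R|X)\le n/K$.
\end{lemma}

\begin{proof}
Let $W$ be the multiset $\{B_0,B_{K+1},\dots,B_{2K}\}$. By
Observation~\ref{obs:sym}, $(R,X)$ is a function of $W$ and
$(A',G,B_1,\dots,B_K)$. The latter tuple is independent of $(W,Y)$. Hence
\[
I(Y;R|X)\le I(Y;R,X)\le I(Y;W).
\]
Let $p$ be the law of $Y$, and let $\hat p$ be the empirical distribution of the
$K+1$ inputs in $W$. Given $W$, the state $B_0$ is a uniformly random member of
$W$, so $Y$ has law $\hat p$. The inputs in $W$ are independent samples from $p$.
Therefore
\[
I(Y;W)=\E\,\KL(\hat p\|p)
\le\sum_{y:\,p_y>0}\frac{\operatorname{Var}(\hat p_y)}{p_y}
=\sum_{y:\,p_y>0}\frac{1-p_y}{K+1}\le\frac nK.\qedhere
\]
\end{proof}

\subsection{From One Round to the Whole Protocol}

We define laws $D_0,\dots,D_r$ of a triple $(H_t,A_t,B_t)$, consisting of a
history and the two states after round $t$. Under each of them the states are
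independent given the history.

Under $D_0$ the history is empty, the inputs are independent and uniform, the
tapes are fresh, and no point is held. Suppose $D_{t-1}$ is defined. For each $h$
in its support, consider the Decoy Round in which $\alpha,\beta$ are the
conditional laws of the two states given $h$. Conditioning this experiment on the
two initial states gives a randomized map $\Phi_t$ from old triples to new ones.
It is defined on the support of $D_{t-1}$. Put $D'_t=\Phi_t(D_{t-1})$. Obtain
$D_t$ from $D'_t$ by replacing the conditional law of the states, given $H_t$,
with the product of its marginals.

By Lemma~\ref{lem:indep} and Pinsker's inequality,
\begin{equation}\label{eq:step}
\Delta(D'_t,D_t)\le\sqrt{\ell/(2K)}.
\end{equation}
The listener of round $t+1$ is the speaker of round $t$. So
Lemma~\ref{lem:sweep} gives
\begin{equation}\label{eq:light}
\text{under $D_t$, given $H_t=h$, the law of the next listener's state is light
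for $h$.}
\end{equation}
This is trivial for $t=0$. For $t=r$ we regard the final queries as a stage
$r+1$, whose listener is the last speaker.

Next we chain the same maps without restoring independence. Let $C_0=D_0$ and
$C_t=\Phi_t(C_{t-1})$. The support of $D'_t$ lies in that of $D_t$. By induction
so does the support of $C_t$, and hence $C_t$ is well defined. By
\eqref{eq:step} and data processing,
\begin{equation}\label{eq:chain}
\Delta(C_t,D_t)\le t\eta .
\end{equation}
Starting from $C_r$ or $D_r$, answer the queries of stage $r+1$ as in step 2 of
Definition~\ref{def:round}, and compute the outputs as in $\Pi$. Call the
resulting laws of $(X,Y,H_r,U,V)$ respectively $\overline C$ and $\overline D$.

\begin{definition}[The Eavesdropper]\label{def:eve}
Given the messages $m_1,\dots,m_r$, Eve builds a history round by round. In round
$t$, with current history $h$, she draws $2K$ decoys from the law of the
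listener's state under $D_{t-1}$ given $h$. She starts the record with $m_t$, and
follows the rules of the Decoy Round for $h$ until she has $R_k$. When she has to
publish $z$, she uses the least answer among the current decoys that hold $z$. If
none of them holds $z$, she queries $F(z)$. If the record ever has probability
zero in that Decoy Round, she stops and outputs $\bot$. Otherwise she outputs the
final history.
\end{definition}

\begin{lemma}[The Decoys Go Unnoticed]\label{lem:real}
Let $\overline P$ be the law of $(X,Y,\Eve^F(\tau),U,V)$ when $\Pi$ runs on
independent uniform inputs. Then
$\Delta(\overline P,\overline C)\le5rK\ell\delta+r^2\eta$.
\end{lemma}

The proof, in Appendix~\ref{app:add}, couples the two processes until a party
meets an unpublished point of the other party or of a decoy. Both events are rare
by \eqref{eq:light}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
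The messages of $\Pi'$ are records, so its transcript is a history. In round $t$,
the speaker samples the record from its law under $D'_t$, given the current
history and her own input. At the end, each party samples its output from its law
under $\overline D$, given the history and its own input. If an input has
conditional probability zero, its owner conditions on the history alone. This is
a plain protocol with $r$ rounds.

Run $\Pi'$ on independent uniform inputs, and let $\overline S$ be the law of its
inputs, transcript and outputs. Suppose Alice speaks in round $t$. Apply that
round of $\Pi'$ to the $(X,Y,H_{t-1})$-marginal of $D_{t-1}$. The result is the
$(X,Y,H_t)$-marginal of $D'_t$, except that $Y$ and the new record have been made
independent given $(H_{t-1},X)$. By Lemma~\ref{lem:hide}, Pinsker's inequality
and \eqref{eq:step}, its distance from the corresponding marginal of $D_t$ is at
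most
\[
\sqrt{n/(2K)}+\sqrt{\ell/(2K)}\le\eta .
\]
Bob's rounds are symmetric, and by data processing these errors add up. Under
$\overline D$, the pairs $(X,U)$ and $(Y,V)$ are independent given $H_r$. So the
output step adds no error, and $\Delta(\overline S,\overline D)\le r\eta$.

It remains to limit Eve's queries. Let her output $\bot$ as soon as her table
would exceed $N$ entries. She then makes at most $N$ queries. Let
$\overline P_N$ be the resulting version of $\overline P$. Passing from $D'_t$ to
$D_t$ does not change the law of the history. So by Lemma~\ref{lem:sweep} the
expected size of the table under $\overline D$ is at most $r\ell/\delta$. By
Markov's inequality the size exceeds $N$ with probability at most $\gamma$.
Applying the same truncation to $\overline P$ and $\overline D$ gives
$\Delta(\overline P_N,\overline D)\le\Delta(\overline P,\overline D)+\gamma$.
Therefore
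\begin{align*}
\Delta(\overline P_N,\overline S)
&\le\gamma+\Delta(\overline P,\overline C)+\Delta(\overline C,\overline D)
+\Delta(\overline D,\overline S)\\
&\le\gamma+5rK\ell\delta+r^2\eta+2r\eta
\tag{Lemma~\ref{lem:real} and \eqref{eq:chain}}\\
&\le3\gamma=\epsilon/n^2 .
\end{align*}
The inputs are uniform under both laws. So this distance is the average of the
distances for the at most $n^2$ input pairs, and each of those is at most
$\epsilon$.
\end{proof}

\section{Secure Computation Without the Oracle}

Either party can play the role of Eve, since she needs only the transcript and
the oracle. So the plain protocol reveals nothing that a curious party could not
already have found out.

\begin{theorem}[Security Is Preserved]\label{thm:secure}
In the setting of Theorem~\ref{thm:main}, suppose that $\Pi$ computes a
randomized function $f$ with error at most $\sigma$ against $N$ queries. Then the
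$r$-round plain protocol $\Pi'$ computes $f$ with error at most
$\sigma+\epsilon$.
\end{theorem}

\begin{proof}
Apply Definition~\ref{def:secure} to the algorithm that runs Eve on the
transcript. This gives a map $\Sim$ such that, for all inputs, $(\Sim(x,u),u,v)$
is within $\sigma$ of $(\Eve^F(\tau),U,V)$. By Theorem~\ref{thm:main} it is
within $\sigma+\epsilon$ of $(\tau',U',V')$. The same holds for Bob, and
Observation~\ref{obs:tape} completes the proof.
\end{proof}

We can now answer the two questions. Let $\kappa$ be a security parameter. Call a
sequence of oracle protocols \emph{secure} if the parties make polynomially many
queries and, for every polynomial $N$, the error against $N(\kappa)$ queries is
negligible in $\kappa$.

\begin{corollary}[No New Functions and No Saved Rounds]\label{cor:equiv}
Let $f_\kappa$ be randomized functions with input domains of polynomial size, and
let $r(\kappa)$ be polynomially bounded. Then $f_\kappa$ has secure
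$r(\kappa)$-round oracle protocols if and only if it has $r(\kappa)$-round plain
protocols with negligible error.
\end{corollary}

\begin{proof}
A plain protocol is also an oracle protocol. For the other direction, let
$e(\kappa)$ be the infimum of the errors of $r(\kappa)$-round plain protocols for
$f_\kappa$. For any constant $c>0$, apply Theorem~\ref{thm:secure} with
$\epsilon=\kappa^{-c}$. Then $N$ is polynomially bounded, so
$e(\kappa)\le2\kappa^{-c}$ for large $\kappa$. Thus $e$ is negligible. Choose
plain protocols with error at most $e(\kappa)+2^{-\kappa}$.
\end{proof}

For a fixed function and a fixed number of rounds, the error can be removed
entirely. The compactness argument is in Appendix~\ref{app:perfect}.

\begin{corollary}[Constant Rounds]\label{cor:perfect}
Fix a randomized function $f$ with finite input and output sets, and an integer
$r$. Then $f$ has secure $r$-round oracle protocols if and only if it has a
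perfectly secure $r$-round plain protocol.
\end{corollary}

\paragraph{Interpretation for One-way Functions}
A fully black-box construction from a one-way function $g$ consists of a protocol
with polynomially many rounds and calls to $g$, simulators with access to $g$,
and a reduction. For every $g$, the reduction turns any distinguisher between the
real and simulated executions, with inverse-polynomial advantage, into an
inverter for $g$. The inverter makes polynomially many calls and succeeds with
inverse-polynomial probability.

Take $g$ to be a random function. Suppose a distinguisher with polynomially many
queries has average advantage $2/p$, for a polynomial $p$. Then it has advantage
at least $1/p$ for at least a $1/p$ fraction of the functions $g$. The reduction
would invert a random function with polynomially many queries and
inverse-polynomial probability, which is impossible for large $\kappa$. So the
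construction is a secure oracle protocol: the map $\Sim$ samples its own $g$ and
runs $\mathcal A$ on the simulated view. By Corollary~\ref{cor:equiv}, on domains
of polynomial size such a construction exists only when unconditional security is
already possible in the same number of rounds.

\section{Conclusion and Discussion}

We have shown that a random oracle can be removed from any two-party protocol
with small input domains, without adding a round. It follows that the oracle does
not help semi-honest parties compute any randomized function on such domains. The
proof needs no knowledge of which functions have plain protocols.

The size of the input domains matters in two places. The decoys must outnumber
the inputs in Lemma~\ref{lem:hide}, and we pass from uniform inputs to worst-case
inputs at the end. We do not know what happens for domains of superpolynomial
size. Having only two parties matters as well. A sweep makes the speaker light
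but may spoil the lightness of the listener, which is harmless because the
listener speaks next. With three parties, one of the listeners has to keep
listening.

Other oracles are a natural next step. Public-key encryption is known not to help
with deterministic functions \cite{MMPb}, and decoys may extend this to
randomized ones. For parties who query in superposition, there is recent progress
on key agreement and encryption \cite{LLLLb,CKT}. Our argument does not apply to
them, because it treats a party's queries as a classical list.

\appendix

\section{Additional Proofs}\label{app:add}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
Eve's work on round $t$ uses only $m_1,\dots,m_t$. So we may run it directly
after message $t$, and sample each value of $F$ when it is first queried. Call
this the \emph{real} process. Call the process that defines $\overline C$, with
its decoys, the \emph{chained} process.

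In either process, a \emph{decoy point} is a point held by a decoy drawn so far,
which was outside the table when that decoy was drawn. We define two events.
\begin{description}
\item[Decoy clash:] some decoy point is also a query of Alice or Bob.
\item[Party clash:] a party queries a point that is outside the table and is held
by the other party.
\end{description}
A clash occurs when a decoy is drawn or a query is asked, before any answer is
given.

\medskip\noindent\emph{The processes agree until the first clash.}
Until then, the real process has three properties. Every point at which $F$ has
been sampled is in the table or is held by a party. Every table entry at a point
other than a decoy point agrees with $F$. No point outside the table is held by
both parties.

Suppose the processes have agreed so far and the next step causes no clash.
Decoys are drawn from the same law in both. If a party asks a query in the table,
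then the query is not a decoy point, and it receives the table entry in both. If
the query is outside the table, then $F$ has not been sampled there, and it
receives a fair coin in both.

Now suppose a point $z$ is published. If a current decoy holds $z$, then neither
party does, and both processes publish the least answer among the decoys.
Otherwise, if a party holds $z$, then it is the only one, and both processes
publish its answer. Otherwise both publish a fair coin.

Records in the chained process have positive probability in their Decoy Round, so
Eve does not stop while the processes agree. We may therefore couple them up to
the first clash, which occurs in both or in neither. It follows that
\[
\Delta(\overline P,\overline C)\le
\Pr_{\text{real}}[\text{decoy clash}]+\Pr_{\text{chained}}[\text{party clash}].
\]

\medskip\noindent\emph{Decoy clashes.}
In the real process Eve has no influence on the parties. Condition on $F$, the
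inputs and the tapes. This fixes the set $Q$ of all queries that the parties ever
make, and $|Q|\le2\ell$. By \eqref{eq:light}, Eve draws each decoy with fresh
coins from a law that is light for her current history. So the decoy holds a
point of $Q$ outside the table with probability at most $2\ell\delta$. She draws
at most $2rK$ decoys. Hence a decoy clash has probability at most
$4rK\ell\delta$.

\medskip\noindent\emph{Party clashes.}
There is none in round $1$. Let $2\le t\le r+1$, and suppose first that stage $t$
starts from $D_{t-1}$. Given the history, the at most $\ell$ queries of this
stage are determined by the querying party's state and fresh coins. So they are
independent of the listener's state, whose law is light by \eqref{eq:light}. A
party clash then has probability at most $\ell\delta$. Starting from $C_{t-1}$
instead adds at most $r\eta$, by \eqref{eq:chain}. Summing over the $r$ stages
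gives $r\ell\delta+r^2\eta$.

The two bounds add up to at most $5rK\ell\delta+r^2\eta$.
\end{proof}

\section{Perfect Security}\label{app:perfect}

\begin{proof}[Proof of Corollary~\ref{cor:perfect}]
One direction is immediate. For the other, Corollary~\ref{cor:equiv} gives
$r$-round plain protocols for $f$ with arbitrarily small error. By passing to a
subsequence, we may assume that the same party speaks first in all of them.

Take independent uniform inputs, and let $\phi$ be the law of $(x,u,y,v)$ when
$(u,v)\sim f(x,y)$. Fix its conditional laws arbitrarily where they are
undefined. For a nonnegative vector $w$ indexed by $(x,u,y,v)$, with marginal
$w(x,u)$, put
\[
\Lambda_A(w)=\sum_{x,u,y,v}\big|w(x,u,y,v)-w(x,u)\,\phi(y,v|x,u)\big| .
\]
Define $\Lambda_B$ symmetrically, and let $\Lambda=\Lambda_A+\Lambda_B$. For a
plain protocol, let $w_\tau(x,u,y,v)$ be the joint probability of the transcript
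$\tau$ and these inputs and outputs. Define the \emph{defect} of the protocol as
\[
\Big\|\sum_\tau w_\tau-\phi\Big\|_1+\sum_\tau\Lambda(w_\tau).
\]

Suppose the error is at most $\sigma$. Then $(w_\tau)_\tau$ is within $2\sigma$
in $\ell_1$ of a law of the form $\phi(x,u,y,v)\Pr[\Sim(x,u)=\tau]$, on which
$\Lambda_A$ vanishes. The function $\Lambda_A$ is $2$-Lipschitz in $\ell_1$. The
same holds for Bob, so the defect is at most $10\sigma$. Conversely, suppose the
defect is $0$. Then the outputs have the right law, and $\tau$ is independent of
each party's input and output given the other's. By Observation~\ref{obs:tape},
the protocol is perfectly secure.

Next we bound the number of messages. Let $d$ be one more than the number of
tuples $(x,u,y,v)$. Consider a partial transcript at which, say, Alice speaks.
For each next message $m$, let $s_m\in\mathbb R^d$ be the sum of
$(w_\tau,\Lambda(w_\tau))$ over the transcripts that continue with $m$. By
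Carath\'eodory's theorem for cones, there are $c_m\ge0$, at most $d$ of them
nonzero, with $\sum_mc_ms_m=\sum_ms_m$.

For every input, multiply Alice's probability of sending $m$ by $c_m$. The
$x$-marginal at this partial transcript is preserved. So the new probabilities
sum to $1$ for every input that can reach it. For any other input, let her send
one of the retained messages. Since $\Lambda(cw)=c\Lambda(w)$ for $c\ge0$, the
defect does not change. Working from the first round to the last, we obtain a
protocol with the same defect and at most $d$ possible messages at each step.

Such protocols are described by their message and output probabilities, which
form a compact set. The defect is continuous on this set and has infimum $0$. So
some protocol has defect $0$.
\end{proof}

\end{document}
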